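\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inte}{int}

\title[Liouville Rigidity for Bounded Solutions]{Liouville Rigidity for Bounded Solutions of Degenerate Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

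\begin{abstract}
Fang, Ma and Wu proved that the bounded, globally H\"older entire solutions of $\Hess_{\F}u\in\partial\A$ are all constant exactly when $\A$ is Liouville admissible. We study bounded solutions without the H\"older assumption. They are constant for every real spectral set, and for the complex spectral sets given by polarized G{\aa}rding polynomials. In particular, every bounded maximal $k$-subharmonic function on $\C^n$ is constant, which removes the gradient bound from the theorem of Dinew and Ko{\l}odziej. The main tool is a monotonicity formula for $\sigma_{k+1}$.

For an arbitrary Liouville admissible set, uniform continuity suffices but continuity does not. We construct a Liouville admissible cone on $\C^5$, and one on $\R^{10}$, with a nonconstant bounded entire solution.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic Hessian equation, the Liouville theorem follows from the interior H\"older estimate. A degenerate equation may have no interior modulus of continuity at all. For instance, the functions $\max\{-1,\delta\log|z_1|\}$, $0<\delta<1$, solve the homogeneous complex $k$-Hessian equation for every $k\ge2$, and they are not equicontinuous. The known Liouville theorems for such equations assume a global modulus of continuity. This paper asks whether that assumption is needed.

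Let $\F\in\{\R,\C\}$, let $V=\F^n$, and let $\Q(V)$ be the space of symmetric or Hermitian forms on $V$. For an admissible set $\A\subset\Q(V)$ we consider viscosity solutions of
\begin{equation}\label{PDE}
\Hess_{\F}u\in\Sigma:=\partial\A .
\end{equation}
Definitions are recalled in Section~\ref{sec:setting}. Our starting point is the following result.

\smallskip
\noindent\textbf{Theorem} (Fang--Ma--Wu \cite[Theorem 1.1]{FMW})\textbf{.}
\emph{Let $0<\alpha\le1$. An admissible set $\A$ is Liouville admissible if and only if every bounded, globally $C^{0,\alpha}$ entire solution of \eqref{PDE} is constant.}
\smallskip

The main examples in \cite{FMW} are the spectral sets, and among them the sets $\A_g$ defined by polarized univariate G{\aa}rding polynomials $g$. Our first result removes the H\"older assumption for all of the sets $\A_g$. We write $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

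\begin{theorem}\label{thm:spectral}
Let $\A$ be a spectral admissible set. Assume one of the following:
\begin{enumerate}
\item[(i)] $\F=\R$;
\item[(ii)] $\F=\C$ and $\A=\A_g$ for a polarized G{\aa}rding polynomial $g$;
\item[(iii)] $\F=\C$ and $\A\supset\Gamma_2$.
\end{enumerate}
Then every bounded entire solution of \eqref{PDE} is constant. In cases \textup{(ii)} and \textup{(iii)} this holds for every bounded maximal subsolution, continuous or not.
\end{theorem}

A bounded $k$-subharmonic function is maximal if and only if its Hessian measure vanishes \cite{Bl}. Hence the choice $g=\sigma_k$ gives the following.

\begin{corollary}\label{cor:k}
Let $1\le k\le n$. Every bounded $k$-subharmonic function $u$ on $\C^n$ with $(dd^cu)^k\wedge(dd^c|z|^2)^{n-k}=0$ is constant.
\end{corollary}

It is natural to expect the same for every Liouville admissible set. This is false over both fields.

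\begin{theorem}\label{thm:counter}
There is a Liouville admissible cone $\A_*\subset\Q(\C^5)$ for which \eqref{PDE} has a nonconstant continuous entire solution $u$ with $0\le u\le1$. The same $u$ solves \eqref{PDE} for a Liouville admissible cone in $\Q(\R^{10})$.
\end{theorem}

What remains true in general is that a bounded solution realizes its whole oscillation at arbitrarily small scales. Put $\omega_u(\varepsilon)=\sup_{|x-y|\le\varepsilon}|u(x)-u(y)|$.

\begin{theorem}\label{thm:general}
For an admissible set $\A$ the following are equivalent.
\begin{enumerate}
\item $\A$ is Liouville admissible.
\item Every bounded, uniformly continuous entire solution is constant.
\item Every bounded entire solution has $\omega_u(\varepsilon)=\osc_Vu$ for all $\varepsilon>0$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm:general} from the theorem of \cite{FMW} by a short envelope argument. Statement (2) can also be read off from the proof given there. Theorems~\ref{thm:spectral} and~\ref{thm:counter} need different methods.

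Our results are connected with earlier work in three ways.

First, Dinew and Ko{\l}odziej \cite{DK} proved Corollary~\ref{cor:k} for functions with bounded gradient. Their theorem was extended to $(n-1)$-plurisubharmonic functions by Tosatti--Weinkove \cite{TW}, to general symmetric cones by Sz\'ekelyhidi \cite{Sz}, and to $\sigma_n+\sigma_{n-1}=0$ by Fu--Yau--Zhang \cite{FYZ}. All of these assume a global Lipschitz bound, which \cite{FMW} relaxes to a H\"older bound. The proofs use this bound to extract a limit of translates that depends on fewer variables. The equation of \cite{FYZ} falls under case (ii), and that of \cite{TW} under case (iii).

Second, the real $k$-Hessian equation has an interior gradient estimate \cite{CW}, so case (i) is known for that equation. For general real spectral sets we use the doubling method of Ishii and Lions \cite{IL}.

Third, in case (ii) we replace compactness by monotonicity. If $u\in C^{1,1}$ is $k$-subharmonic and $\sigma_k(\Hess_\C u)=0$, then $\sigma_{k+1}\le0$, and we show that
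\[
r\longmapsto r^{2k+2-2n}\int_{B_r}-\sigma_{k+1}(\Hess_\C u)
\]
is nondecreasing. Estimates of Chern--Levine--Nirenberg type \cite{CLN} make this quantity tend to zero when $u$ is bounded. It therefore vanishes, and $u$ is plurisubharmonic. The formula is modelled on Price's monotonicity formula for Yang--Mills fields \cite{Pr}. Case (iii) uses the monotonicity of Lelong--Skoda type for plurisubharmonic currents \cite{Sk}. The construction for Theorem~\ref{thm:counter} branches complex planes repeatedly, somewhat as in Wermer's example \cite{We}.

\begin{remark}
The cone $\A_*$ is not spectral. We do not know whether Theorem~\ref{thm:spectral} holds for every complex spectral set. For those not covered by (ii) or (iii), we prove only Theorem~\ref{thm:general}.
\end{remark}

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:geometry} proves pointwise inequalities on $\partial\A_g$. Section~\ref{sec:tools} contains an approximation lemma and the monotonicity formula. Theorems~\ref{thm:spectral}, \ref{thm:general} and~\ref{thm:counter} are proved in Sections~\ref{sec:proof}, \ref{sec:general} and~\ref{sec:counter}.

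\section{Admissible Sets And Their Solutions}\label{sec:setting}

We follow the terminology of \cite{FMW}. A closed convex set $\A\subset\Q(V)$ is \emph{admissible} if it contains $0$, is stable under adding positive semidefinite forms, and lies in $\{\tr_hA\ge0\}$ for some metric $h$.

An upper semicontinuous function is a \emph{subsolution} if $\Hess_\F\phi\in\A$ wherever a $C^2$ function $\phi$ touches it from above. A lower semicontinuous function is a \emph{supersolution} if $\Hess_\F\phi\notin\inte\A$ wherever $\phi$ touches it from below. A \emph{solution} is both, and so is continuous. Subsolutions are subharmonic for $h$.

An admissible set is \emph{terminal} if its continuous entire subsolutions that are bounded above are constant. For a subspace $N$ with quotient map $q:V\to V/N$, put $\A_{/N}=(q^*)^{-1}\A$ and $\Sigma_{/N}=(q^*)^{-1}\Sigma$. The set $\A$ is \emph{Liouville admissible} if, for each nonzero proper $N$, either $\Sigma_{/N}=\partial(\A_{/N})$ or $\A_{/N}$ lies in a terminal set. It is \emph{spectral} if it is invariant under $O(n)$ or $U(n)$. In that case averaging shows that $h$ may be taken to be the standard metric.

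\begin{definition}
A bounded subsolution $u$ on $V$ is \emph{maximal} if every subsolution $v$ on $V$ with $v\le u$ outside a compact set satisfies $v\le u$ on $V$.
\end{definition}

We use the following standard facts. They apply for $\F=\C$ after $\A$ is replaced by the set of real forms whose Hermitian part lies in $\A$.

\begin{enumerate}
\item[(F1)] Maxima, decreasing limits, and upper regularized suprema of subsolutions that are locally uniformly bounded above are subsolutions. Locally uniform limits of solutions are solutions \cite{CIL,HL}. Averages and mollifications of continuous subsolutions are subsolutions \cite[Proposition 6.1]{FMW}.
\item[(F2)] If a subsolution lies below a supersolution on the boundary of a bounded domain, it does so inside. On a ball, every continuous boundary function extends to a unique continuous solution \cite[\S6]{HL}.
\end{enumerate}
By (F2), every bounded entire solution is maximal.

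Finally, let $f$ be a real polynomial of degree $d\le n$ with nonnegative coefficients. Suppose that $f,f',\dots,f^{(d-1)}$ have real roots, and that their largest roots form a nonincreasing sequence starting at $0$. The \emph{polarized G{\aa}rding polynomial} of $f$ is the symmetric multi-affine $g$ with $g(t\one)=f(t)$. Thus
\[
g=\sum_{j=m}^da_j\sigma_j,\qquad 1\le m\le d\le n,\quad a_j\ge0,\quad a_m,a_d>0 .
\]
Let $\Lambda\subset\R^n$ be the closure of the component of $\{g>0\}$ that contains the positive orthant, and let $\A_g$ be the set of forms with eigenvalues in $\Lambda$. For $S\subset\{1,\dots,n\}$ write $g_S=(\prod_{i\in S}\partial_i)g$. We need only the following, from \cite[Theorems 4.3 and 4.4]{FMW}, which rest on \cite{FM1,FM2}.
\begin{enumerate}
\item[(F3)] $\A_g$ is admissible, $g=0$ on $\partial\Lambda$, and $g_S\ge0$ on $\Lambda$ for all $S$.
\end{enumerate}
For $g=\sigma_k$ this is classical.

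\section{Geometry Of The G{\aa}rding Boundary}\label{sec:geometry}

If $\lambda\in\Lambda$, then $t\lambda\in\Lambda$ for $0<t\le1$. Letting $t\to0$ in $t^{|S|-m}g_S(t\lambda)\ge0$ gives
\begin{equation}\label{tangent}
(\sigma_m)_S\ge0\quad\text{on }\Lambda\text{ for all }S.
\end{equation}
If $m=n$, this says that subsolutions are plurisubharmonic, and Theorem~\ref{thm:spectral}(ii) follows. So we assume $m<n$.

Throughout this section $\lambda\in\partial\Lambda$ and $\lambda_1\ge\dots\ge\lambda_n$. Constants depend only on $n$ and $g$ unless indicated. We set $\sigma_j=0$ for $j>n$, and
\[
\nu=-\lambda_n\ge0,\quad \mu_i=\lambda_i+\nu,\quad b_i=\max\{\lambda_i,\nu\},\quad \pi_j=b_1\cdots b_j,\quad\pi_0=1 .
\]
A product of $j$ distinct eigenvalues has modulus at most $\pi_j$. Define
\[
E=-\sum_ja_j\sigma_{j+1},\qquad Q=\sum_ig_i\lambda_i^2,\qquad
P=\sum_{j=m+1}^{\max\{d,m+1\}}\pi_j,\qquad K_l=\sum_{|S|=d-l}g_S .
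\]
For $0\le l\le d-1$, $K_l$ is a nonnegative function on $\Lambda$ and a linear combination of $\sigma_0,\dots,\sigma_l$. Put $K=K_0+\dots+K_{d-1}$.

Let $\lambda|i$ denote $\lambda$ with the $i$th entry deleted. From $\sigma_j=\sigma_j(\lambda|i)+\lambda_i\sigma_{j-1}(\lambda|i)$ and $g(\lambda)=0$ we obtain
\begin{equation}\label{alg}
\sum_ja_j\sigma_j(\lambda|i)=-\lambda_ig_i,\qquad
\sum_ja_j\sigma_{j+1}(\lambda|i)=\lambda_i^2g_i-E .
\end{equation}
Summing the second identity over $i$ gives
\begin{equation}\label{Qid}
Q=-\sum_j(j+1)a_j\sigma_{j+1}.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold on $\partial\Lambda$.
\begin{enumerate}
\item[(a)] $\lambda_m\ge0$ and $\nu\le n\lambda_m$. Also $\pi_l\le C\sigma_l$ for $l\le m-1$.
\item[(b)] $g_n\ge a_d\mu_1\cdots\mu_{d-1}$, and $b_i\le\mu_i+C$ for $i\le d$. Also $\prod_{i\le l}(1+b_i)\le C(K_0+\dots+K_l)$ for $l\le d-1$.
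\item[(c)] $b_d\le C\nu$ and $\min\{b_m,1\}\le C\nu$.
\item[(d)] If $\lambda_m\le B$, then $P\le C_BQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ is symmetric and multi-affine, for $i\ne n$ and $i,n\notin S$ we have
\begin{equation}\label{swap}
g_{S\cup\{n\}}=g_{S\cup\{i\}}+\mu_i\,g_{S\cup\{i,n\}} .
\end{equation}
All terms are nonnegative. Applying this for $i=1,\dots,l$ in turn gives
\begin{equation}\label{chain}
a_d\mu_1\cdots\mu_l\le g_{\{l+1,\dots,d-1\}\cup\{n\}}\le K_l,\qquad 0\le l\le d-1 .
\end{equation}

(a) Taking $S=\{1,\dots,m-1\}$ in \eqref{tangent} gives $\sum_{i\ge m}\lambda_i\ge0$. This yields the first two claims, and $b_i\le\mu_i$ for $i\le m$. By \eqref{tangent}, the proof of \eqref{chain} applies to $\sigma_m$ in place of $g$. It gives $\mu_1\cdots\mu_l\le C\sigma_l$ for $l\le m-1$.

(b) The first claim is \eqref{chain} with $l=d-1$. The inequality $g_{\{1,\dots,d-1\}}\ge0$ gives $\lambda_d\ge-C$. Hence $\nu\le\mu_i+C$ and $b_i\le\mu_i+C$ for $i\le d$. The last claim now follows from \eqref{chain}, since the $\mu_i$ are nonincreasing.

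(c) Suppose $\lambda_d>0$ and $\nu\le c\lambda_d$ with $c$ small. Then $\sigma_j\ge\lambda_1\cdots\lambda_{j-1}(\lambda_j-C\nu)>0$ for $j\le d$, contradicting $g=0$. So $b_d\le C\nu$.

Let $x=(1,\dots,1,0,\dots,0)$, with $m$ ones. Then $x\in\Lambda$ and $g(x)>0$, so $x-c\one\in\inte\Lambda$ for some $c>0$. Put $\tau=\min\{\lambda_m,1\}$. If $\tau>0$ and $\nu\le c\tau$, then $\lambda\ge\tau(x-c\one)$, and the latter point is interior by convexity. This is impossible, so $\nu\ge c\tau$.

(d) By (a) and (c), $b_i\le C_B\nu\le C_B'$ for $i\ge m$. Thus $P\le C_B\pi_{m-1}\nu^2$. Since $Q\ge g_n\nu^2$, it suffices to prove $g_n\ge c_B\pi_{m-1}$.

Put $\beta_l=g_{\{1,\dots,l\}}(\lambda)$. Iterating \eqref{swap} gives
\[
g_n=\sum_{l=1}^d\mu_1\cdots\mu_{l-1}\beta_l\ge\pi_{m-1}Y,\qquad Y=\sum_{l=m}^d\mu_m\cdots\mu_{l-1}\beta_l .
\]
The function $Y$ and the $\beta_l$ with $l\ge m-1$ depend only on $\lambda_m,\dots,\lambda_n$. So it is enough to show that $Y>0$ on the compact set of ordered tuples with $\lambda_m\le B$, $-nB\le\lambda_n\le0$, and $\beta_l\ge0$ for $l\ge m-1$.

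Suppose $Y=0$ at such a tuple. Let $p\ge m-1$ be the least index with $\mu_{p+1}=0$. Then $\beta_l=0$ for $m\le l\le p+1$. Put $\varphi_l=g_{\{1,\dots,l\}}(\lambda_n\one)$. Taylor's formula at $\lambda_n\one$ reads
\[
\beta_l=\sum_{i\ge0}\sigma_i(\mu_{l+1},\dots,\mu_n)\,\varphi_{l+i}.
\]
It gives $\beta_l=\varphi_l$ for $l\ge p$, and then for all $l\ge m-1$ by downward induction. So these $\varphi_l$ are nonnegative and $\varphi_m=0$. Expanding about the same point,
\[
0=g_{\{1,\dots,m-1\}}(0)=\sum_{i\ge0}\binom{n-m+1}{i}\nu^i\varphi_{m-1+i}\ge a_d\nu^{d-m+1}.
\]
Hence $\nu=0$. But then $\varphi_m=a_m>0$, a contradiction.
\end{proof}

The point of the next statement is that $P$ is controlled by elementary symmetric functions of degree greater than $m$.

\begin{proposition}\label{prop:H}
There is $H=\sum_{j=m+1}^{d+1}c_j\sigma_j$ with $c_{m+1}<0$ such that, on $\partial\Lambda$,
\[
\nu^{m+1}\le P\le H,\qquad P\le C(K+Q),\qquad \pi_m\le C\sqrt{\pi_{m-1}P}+CP .
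\]
\end{proposition}

\begin{proof}
Clearly $\nu^{m+1}\le\pi_{m+1}\le P$. The bound for $\pi_m$ follows from $b_{m+1}\ge\nu\ge c\min\{b_m,1\}$, treating $b_m\le1$ and $b_m\ge1$ separately.

If $d=m$, Lemma~\ref{lem:basic} gives $P\le C\pi_{m-1}\nu^2\le Cg_n\nu^2\le CQ$. By \eqref{Qid} we may take $H=CQ$.

Let $d>m$. We have $\pi_d\le C\pi_{d-1}\nu$. If $\nu$ exceeds a suitable constant, then $b_i\le C\mu_i$ for $i\le d$, and so $Q\ge a_d\mu_1\cdots\mu_{d-1}\nu^2\ge c\pi_d$. In all cases $\pi_d\le C(\pi_{d-1}+Q)$. Hence $P\le C(K+Q)$ by Lemma~\ref{lem:basic}(b).

Write $K=K'+K''$, where $K'$ collects the terms of degree less than $m$. Using $g=0$ to eliminate $\sigma_m$, we express $K''$ as a combination of $\sigma_{m+1},\dots,\sigma_d$. Thus $|K''|\le CP$. Moreover,
\[
|K'|\le C\prod_{i<m}(1+b_i)\le\frac{CK}{1+b_m}.
\]
Fix $B$ such that $|K'|\le K/2$ when $\lambda_m\ge B$. In that region $K''\ge0$ and $P\le C(K''+Q)$. Where $\lambda_m\le B$, Lemma~\ref{lem:basic}(d) gives $P\le CQ$ and $K''\ge-CQ$. So $H=C_1K''+C_2Q$ satisfies $P\le H$ if $C_1$ and then $C_2$ are large. By \eqref{Qid}, increasing $C_2$ makes $c_{m+1}$ negative.
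\end{proof}

\section{Technical Tools}\label{sec:tools}

In this section $\F=\C$, $\A$ is spectral, and $\Hess=\Hess_\C$.

\subsection{Approximation by $C^{1,1}$ solutions}

Let $u$ be a bounded subsolution with $\sup u=0$. For every $x$, the mean of $u$ over $B_r(0)$ differs from its mean over $B_r(x)$ by $O(|x|/r)$, and the latter mean is at least $u(x)$. Hence
\begin{equation}\label{kappa}
\kappa(r):=\sup_{s\ge r}s^{-2n}\int_{B_s}|u|\longrightarrow0\qquad(r\to\infty).
\end{equation}

The proof of the next lemma uses the translation argument of Walsh \cite{Wa}.

\begin{lemma}\label{lem:approx}
Let $u$ be bounded and maximal, with $\sup u=0$. There are subsolutions $w_j\in C^{1,1}(\C^n)$ such that $u\le w_j\le0$, $w_j\to u$ in $L^1_{\rm loc}$, and $\Hess w_j\in\Sigma$ almost everywhere in $B_j$.
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to obtain the equation on a fixed ball $B_R$. Multiplying radial mollifications of $u$ by an increasing sequence of cutoffs gives $k_j\in C_c^\infty$ with $0\ge k_j\downarrow u$. Take a cutoff $\chi$ equal to $1$ on $B_R$ and supported in $B_{R+1}$. Put $h_j=\chi+(1-\chi)k_j$, and let $w_j$ be the supremum of all subsolutions below $h_j$.

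By (F1), $w_j$ is a subsolution, and $w_j\ge u$. It is nonpositive outside $B_{R+1}$, hence everywhere. For each $y$, the function $w_j(\cdot+y)-C_j|y|$ is a competitor, so $w_j$ is Lipschitz. Next,
\[
\tfrac12\bigl(w_j(\cdot+y)+w_j(\cdot-y)\bigr)-C_j|y|^2
\]
is a competitor, so $w_j$ is semiconcave. A semiconcave subharmonic function is $C^{1,1}$.

At a point $z_0\in B_R$ where $w_j$ has a second order expansion, $\Hess w_j(z_0)\in\A$. Suppose this form is interior. Let $q$ be the Taylor polynomial minus $\varepsilon|z-z_0|^2$. For small $\varepsilon$, $q$ is a subsolution and lies strictly below $w_j$ on small spheres about $z_0$. Since $h_j=1$ near $z_0$, replacing $w_j$ by $\max\{w_j,q+\delta\}$ in a small ball gives a larger competitor when $\delta>0$ is small. This is impossible, so $\Hess w_j(z_0)\in\Sigma$.

Finally, the $w_j$ decrease to a subsolution that is at least $u$ and equals $u$ outside $B_{R+1}$. By maximality it equals $u$.
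\end{proof}

\subsection{Integration by parts}

For $w\in C^{1,1}$, let $T_l$ be the Newton tensor of $\Hess w$. It is diagonal in an eigenbasis of $\Hess w$, with entries $\sigma_l(\lambda|i)$. Since $dd^cw$ is closed, for $\eta\in C_c^\infty$ we have
\begin{equation}\label{ibp}
\int\tr(T_l\Hess\eta)=0,\qquad
(l+1)\int\eta\,\sigma_{l+1}=\int w\,\tr(T_l\Hess\eta).
\end{equation}
These identities pass from smooth functions to $C^{1,1}$ functions by mollification.

Fix a smooth nonincreasing $\zeta$ that equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$, and put $\zeta_r(z)=\zeta(|z|^2/r^2)$. Then $\partial_r\zeta_r\ge0$. Define
\[
\eta_r(z)=\int_{|z|^2}^\infty\zeta(t/r^2)\,dt\ \ge0 .
\]
If $\Pi_z$ is the rank one orthogonal projection representing $\bar z_iz_j/|z|^2$, then
\begin{equation}\label{eta}
\Hess\eta_r=-\zeta_rI+\tfrac r2(\partial_r\zeta_r)\,\Pi_z .
\end{equation}

\subsection{The monotonicity formula}

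\begin{proposition}\label{prop:mono}
Let $w\in C^{1,1}$ satisfy $\Hess w\in\partial\A_g$ almost everywhere in $B_{2R}$. Put $\Theta(r)=r^{2m+2-2n}\int\zeta_rE$. Then for $0<r<R$,
\[
\frac r2\,\Theta'(r)\ge r^{2m+2-2n}\sum_{l>m}(l-m)a_l\int\zeta_r\,\sigma_{l+1}.
\]
In particular, $\Theta$ is nondecreasing when $g=\sigma_m$.
\end{proposition}

\begin{proof}
By \eqref{alg}, $\sum_la_lT_{l+1}=S-EI$, where $S$ has eigenvalues $\lambda_i^2g_i$. Thus $S\ge0$ and $\tr S=Q$. The first identity in \eqref{ibp}, with \eqref{eta}, gives
\[
0=-\int\zeta_r(Q-nE)+\frac r2\int\partial_r\zeta_r\,\bigl(\tr(S\Pi_z)-E\bigr).
\]
Since $\tr(S\Pi_z)\ge0$, it follows that
\[
\frac r2\frac{d}{dr}\int\zeta_rE\ge(n-m-1)\int\zeta_rE+\int\zeta_r\bigl((m+1)E-Q\bigr).
\]
By \eqref{Qid}, $(m+1)E-Q=\sum_l(l-m)a_l\sigma_{l+1}$.
\end{proof}

\section{Proof Of Theorem \ref{thm:spectral}}\label{sec:proof}

In the complex cases, let $u$ be bounded and maximal with $\sup u=0$. Let $w=w_j$ be given by Lemma~\ref{lem:approx}, with $j$ large compared with the radii involved. Constants may depend on $\sup|u|$, but not on $j$ or on these radii.

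\subsection{The G{\aa}rding case}

By \eqref{ibp},
\begin{equation}\label{gain}
\Bigl|\int\zeta_r\,\sigma_{l+1}\Bigr|\le Cr^{-2}\int_{B_{2r}}|w|\,\pi_l .
\end{equation}
Define
\[
p(r)=\limsup_{j\to\infty}\int_{B_r}P(\Hess w_j),\qquad\theta(r)=r^{2m+2-2n}p(r).
\]
We will show that $p\equiv0$.

\smallskip\noindent\textbf{Step 1: $p(r)\le Cr^{2n}$ for $r\ge1$.}
Consider balls of bounded radius $\rho$ about an arbitrary centre. By \eqref{ibp} and Lemma~\ref{lem:basic}(b), for $1\le l\le d-1$,
\[
\int_{B_\rho}K_l\le C+C\int_{B_{\rho+1}}(\pi_0+\dots+\pi_{l-1})\le C+C\int_{B_{\rho+1}}(K_0+\dots+K_{l-1}).
\]
Since $K_0$ is constant, induction gives $\int_{B_2}K\le C$.

Let $\chi$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$. By \eqref{alg}, the eigenvalues of $\sum a_lT_l$ are $-\lambda_ig_i$, and $|\lambda_ig_i|\le\sqrt{QK}$. So \eqref{Qid} and \eqref{ibp} give
\[
\int\chi^4Q=-\int w\,\tr\Bigl(\sum_la_lT_l\Hess\chi^4\Bigr)\le C\int\chi^2\sqrt{QK}.
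\]
Hence $\int_{B_1}Q\le C$, and $\int_{B_1}P\le C$ by Proposition~\ref{prop:H}. Now cover $B_r$ by $Cr^{2n}$ unit balls.

\smallskip\noindent\textbf{Step 2: $\theta(r)\to0$ as $r\to\infty$.}
For $1\le l\le m-1$, Lemma~\ref{lem:basic}(a) and \eqref{gain} give
\[
\int_{B_r}|w|\pi_l\le C\int\zeta_r\sigma_l\le Cr^{-2}\int_{B_{2r}}|w|\pi_{l-1}.
\]
Therefore $\int_{B_{2r}}|w|\pi_{m-1}\le Cr^{2-2m}\int_{B_{2^mr}}|w|$. By Proposition~\ref{prop:H}, \eqref{gain} and Young's inequality, for every $\varepsilon>0$,
\begin{align*}
\int_{B_r}P\le\int\zeta_rH&\le Cr^{-2}\int_{B_{2r}}|w|(\pi_m+P)\\
&\le(\varepsilon+Cr^{-2})\int_{B_{2r}}P+C_\varepsilon r^{-4}\int_{B_{2r}}|w|\pi_{m-1}.
\end{align*}
Take $\varepsilon=2^{-2n-2}$ and let $j\to\infty$. For large $r$ we get
\[
p(r)\le2^{-2n-1}p(2r)+C\kappa(r)\,r^{2n-2m-2}.
\]
Iterate this inequality. The remainder tends to zero by Step 1, so $\theta(r)\le C\kappa(r)$. Now use \eqref{kappa}.

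\smallskip\noindent\textbf{Step 3: $p\equiv0$.}
Put $\theta^*(r)=\sup_{s\ge r}\theta(s)$, which is finite for $r\ge1$. By \eqref{gain},
\begin{equation}\label{higher}
\Bigl|\int\zeta_r\sigma_{l+1}\Bigr|\le Cr^{-2}\int_{B_{2r}}P\qquad(m<l\le d).
\end{equation}
Also $|\sigma_{m+1}|\le CP$. Let $\Theta_j$ be the function of Proposition~\ref{prop:mono} for $w_j$. These two bounds give $\limsup_j|\Theta_j(\rho)|\le C\theta(2\rho)$ for $\rho\ge1$. Integrate Proposition~\ref{prop:mono} from $r\ge1$ to $\rho$. By \eqref{higher} and Fatou's lemma, which applies by Step 1,
\[
\limsup_{j\to\infty}\Theta_j(r)\le C\theta(2\rho)+C\int_r^\rho\theta(2s)\,\frac{ds}{s^3}.
\]
Letting $\rho\to\infty$ and using Step 2, we obtain $\limsup_j\Theta_j(r)\le Cr^{-2}\theta^*(r)$.

Since $c_{m+1}<0$, $H$ is a positive multiple of $E$ plus a combination of $\sigma_{m+2},\dots,\sigma_{d+1}$. Thus $P\le H$ and \eqref{higher} give $\theta(r)\le Cr^{-2}\theta^*(r)$ for all $r\ge1$. It follows that $\theta^*(r)\le Cr^{-2}\theta^*(r)$. So $\theta^*(r)=0$ for large $r$, and $p\equiv0$.

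\smallskip
We have $\Hess w_j\ge-P^{1/(m+1)}I$, and $P\to0$ in $L^1_{\rm loc}$. Hence $\Hess u\ge0$ in the sense of distributions. Being subharmonic, $u$ is therefore plurisubharmonic. It is bounded, so it is constant. \qed

\subsection{Sets containing $\Gamma_2$}

On $\Sigma$ we have $\sigma_1\ge0$, and $\Sigma$ misses the open cone $\Gamma_2$. So $\sigma_2\le0$ on $\Sigma$. Integrating by parts once more in \eqref{ibp} gives
\[
0\le-2\int\eta_r\sigma_2=\int\Bigl(|\partial w|^2\tr\Hess\eta_r-\sum_{i,l}w_{z_i}w_{\bar z_l}(\eta_r)_{z_l\bar z_i}\Bigr).
\]
By \eqref{eta}, the last integrand is at most $\bigl(\frac r2\partial_r\zeta_r-(n-1)\zeta_r\bigr)|\partial w|^2$. Hence $r^{2-2n}\int\zeta_r|\partial w|^2$ is nondecreasing in $r$.

Put $a=-\inf u$. The function $v=(w+a)^2-a^2$ satisfies $|v|\le C|w|$ and $\Delta v\ge2|\nabla w|^2$. So for $r<\rho$,
\[
r^{2-2n}\int_{B_r}|\partial w|^2\le C\rho^{2-2n}\int v\,\Delta\zeta_\rho\le C\rho^{-2n}\int_{B_{2\rho}}|w|.
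\]
Let $j\to\infty$ and then $\rho\to\infty$. By \eqref{kappa}, $\nabla w_j\to0$ in $L^2_{\rm loc}$. Thus $u$ is constant. \qed

\subsection{The real case}

Let $u$ be a nonconstant bounded solution. For some $a>0$ and all small $\delta>0$, the function
\[
u(x)-u(y)-a|x-y|^{1/2}-\delta|x|^2
\]
has a positive maximum. At the maximum, $0<|x-y|\le(\osc u/a)^2$. Put $e=(x-y)/|x-y|$ and $G=I-\frac32e\otimes e$. The number $\gamma=\frac a2|x-y|^{-3/2}$ is bounded below by some $\gamma_0>0$ independent of $\delta$.

Write $X[\xi]=X(\xi,\xi)$. The theorem on sums \cite[Theorem 3.2]{CIL} provides $X\in\A$ and $Y\notin\inte\A$ such that
\[
X[\xi']-Y[\xi]\le\gamma\,G[\xi'-\xi]+3\delta(|\xi'|^2+|\xi|^2)\qquad\text{for all }\xi,\xi'.
\]
Take $\xi'=O\xi$ with $O\in O(n)$, and use an orthonormal basis $e_1=e,e_2,\dots,e_n$. For the reflection across $e^\perp$ we have $G[O\xi-\xi]=-2\xi_1^2$. For the two rotations by $\pm\pi/3$ in the plane of $e_1,e_i$, the mean of $G[O\xi-\xi]$ is $\frac58\xi_1^2-\frac18\xi_i^2$.

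Give the reflection weight $n$ and each pair of rotations weight $1$. The weighted mean of $G[O\xi-\xi]$ is at most $-|\xi|^2/(16n)$. The weighted mean $\bar X$ of $O^TXO$ lies in $\A$. Hence
\[
Y\ge\bar X+\Bigl(\frac{\gamma_0}{16n}-6\delta\Bigr)I .
\]
For small $\delta$ this puts $Y$ in $\inte\A$, a contradiction. \qed

\section{Proof Of Theorem \ref{thm:general}}\label{sec:general}

Clearly (3) implies (2), and (2) implies (1) by the theorem of \cite{FMW}.

Assume (1), and let $u$ be a bounded entire solution. Mollify $u$ with an $h$-radial kernel supported in $B_\varepsilon$ to obtain $u_\varepsilon\ge u$. Then $\underline u=u_\varepsilon-\omega_u(\varepsilon)$ is a bounded subsolution with some Lipschitz constant $\ell$, and
\[
u-\omega_u(\varepsilon)\le\underline u\le u .
\]

Let $U$ be the infimum of all continuous supersolutions $v\ge\underline u$. Then $\underline u\le U\le u$. If $v$ is a competitor, so is $v(\cdot+y)+\ell|y|$. Hence $U$ is $\ell$-Lipschitz, and as a continuous infimum of supersolutions it is a supersolution.

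Suppose $\phi$ touches $U$ from above at $x_0$ and $\Hess_\F\phi(x_0)\notin\A$. Then $U(x_0)>\underline u(x_0)$, because $\underline u$ is a subsolution. Replace $U$ in a small ball by $\min\{U,\phi+\delta|x-x_0|^2-\delta'\}$, with $0<\delta'\ll\delta\ll1$. This gives a smaller competitor, which is impossible.

So $U$ is a bounded Lipschitz solution, and it is constant by \cite{FMW}. Therefore $\sup u-\omega_u(\varepsilon)\le U\le\inf u$, which is (3). \qed

\section{An Anisotropic Counterexample}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. The solution will be a limit of solutions that vanish on thin tubes around finitely many complex planes. At each stage, every plane is replaced by many nearby planes. Near the origin, the new tubes are densely arranged and act like the old tube. Far away they separate along directions in which the equation is transient, and then their total effect is small.

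\subsection{The cone}

Write $z=(x,y)\in\C^2\times\C^3$ and $y=(y',y_3)$, and let $\iota x=(x,0)\in\C^3$. Put
\[
\Xi=\{0\}\cup\{\xi\in\C^3:|\xi|=1,\ |\xi_3|\ge\tfrac12\}.
\]
For $s\in[0,1]$, $\xi\in\Xi$ and a Hermitian form $A$, define
\[
L_{s,\xi}A=\sum_{i=1}^2A[(e_i,s\,\iota e_i)]+A[(0,\xi)],\qquad
\A_*=\{A:L_{s,\xi}A\ge0\text{ for all }s,\xi\}.
\]
We write $L_{s,\xi}\phi$ for $L_{s,\xi}\Hess_\C\phi$. Let $\A_*^\R$ be the set of real forms on $\R^{10}$ whose Hermitian part is in $\A_*$. The two cones have the same subsolutions and supersolutions.

\begin{lemma}
Both cones are Liouville admissible.
\end{lemma}

\begin{proof}
The sum of $L_{0,\xi}$ over three linearly independent $\xi\in\Xi$ is the trace for some metric. So both cones are admissible. Let $\A$ be either one, let $N$ be a nonzero proper subspace over the corresponding field, and put $N_s=\{(x,s\,\iota x)\}$.

Suppose $N$ contains no $N_s$. Then each $L_{s,\xi}\circ q^*$ is positive on positive definite forms. So $B\in\inte(\A_{/N})$ implies $L_{s,\xi}q^*B>0$ for all $s,\xi$, and $q^*B\in\inte\A$ by compactness. The converse implication follows from continuity of $q^*$. Hence $\Sigma_{/N}=\partial(\A_{/N})$.

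Suppose $N\supset N_s$. Take a continuous $\A_{/N}$-subsolution that is bounded above, mollify it, and pull it back to $V$. The result is constant along $N_s$. By $L_{s,\xi}\ge0$ it is subharmonic, hence constant, on every complex line with direction $(0,\xi)$, $\xi\in\Xi\setminus\{0\}$. These directions and $N_s$ span $V$. So $\A_{/N}$ is terminal.
\end{proof}

A \emph{sheet} is a map $c(x)=s_c\,\iota x+b_c$ with $0\le s_c\le1$ and $|b_c|\le1$. Put $y_c=y-c(x)$ and $\Delta'=\partial_1\bar\partial_1+\partial_2\bar\partial_2$. For a function $f$ on $\C^3$,
\begin{equation}\label{Lf}
L_{s,\xi}\bigl(f(y_c)\bigr)=(s-s_c)^2\Delta'f+f_{\xi\bar\xi}.
\end{equation}
We will use three explicit functions.

\smallskip\noindent(E1) \emph{$-1/|z|$ is a subsolution away from $0$.} Its Hessian on a vector $v$ is $\frac12|v|^2|z|^{-3}-\frac34|\langle v,z\rangle|^2|z|^{-5}$. The two orthogonal vectors in $L_{s,\xi}$ contribute at least $\frac14|z|^{-3}$, and $(0,\xi)$ contributes at least $-\frac14|z|^{-3}$.

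\smallskip\noindent(E2) \emph{For $h>0$ and $y\ne0$, the function $f_h(y)=\frac12\log\frac{|y|^2}{|y|^2+h^2}$ satisfies}
\[
\Delta'f_h\ge0,\qquad (f_h)_{\xi\bar\xi}\ge-\frac{|\xi|^2h^2}{2(|y|^2+h^2)^2}.
\]
Indeed, $2f_h=\psi(|y|^2)$ with $\psi''<0$, and
\[
2\psi'+t\psi''=\frac{h^4}{t(t+h^2)^2},\qquad\psi'+t\psi''=-\frac{h^2}{(t+h^2)^2}.
\]

\smallskip\noindent(E3) \emph{Let $J(y)=\log|y|+|y'|^2/|y|^2$. For every $y\ne0$ there is a unit vector $\xi\in\Xi$ with $J_{\xi\bar\xi}(y)\le0$.} If $|y_3|\ge|y|/2$, take $\xi=y/|y|$, which gives $J_{\xi\bar\xi}=0$. Otherwise take $\xi=e_3$, which gives
\[
J_{3\bar3}=\frac{|y'|^2}{|y|^6}\Bigl(2|y_3|^2-\frac{|y|^2}2\Bigr)\le0 .
\]

\subsection{The approximating solutions}

From now on constants are absolute. Fix a large integer $M_0$, and put
\[
M_{j+1}=M_j^{20},\qquad r_j=e^{-M_j},\qquad R_j=M_j^{16}.
\]
Let $\mathcal F_0$ consist of the zero sheet. Given $\mathcal F_j$, list the points of the lattice $(r_j/M_{j+1})\mathbb Z^6\subset\C^3$ with norm at most $r_j$ as $b^1,b^2,\dots$. There are at most $M_{j+1}^7$ of them. The \emph{children} of $c\in\mathcal F_j$ are
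\[
c^l(x)=c(x)+b^l+l\,r_jM_{j+1}^{-10}\,\iota x,
\]
and $\mathcal F_{j+1}$ is the set of all children. These are sheets, $\#\mathcal F_j\le M_j^8$, and
\begin{equation}\label{child}
|c^l(x)-c(x)-b^l|\le r_jM_{j+1}^{-3}|x| .
\end{equation}

\begin{lemma}\label{lem:sep}
If $j\ge1$ and $|z|\ge M_j^{15}$, then at most one $c\in\mathcal F_j$ has $|y_c|<M_j^4r_{j-1}$.
\end{lemma}

\begin{proof}
If one does, then $|y|\le|x|+2$, so $|x|\ge M_j^{15}/4$. Let $c\ne\tilde c$ in $\mathcal F_j$ have ancestors that first differ in generation $i\le j$. Later generations change slopes by $O(r_i)$. Hence $|s_c-s_{\tilde c}|\ge\frac12r_{i-1}M_i^{-10}$, while $|b_c-b_{\tilde c}|\le3r_{i-1}$. Therefore
\[
|c(x)-\tilde c(x)|\ge r_{i-1}(M_j^5/8-3)\ge2M_j^4r_{j-1}.\qedhere
\]
\end{proof}

Define
\[
d_j(z)=\min_{c\in\mathcal F_j}|y_c|,\qquad
\phi_j=1+M_j^{-1}\log\min\{1,\max\{d_j,r_j\}\}.
\]
Thus $0\le\phi_j\le1$, with $\phi_j=0$ where $d_j\le r_j$ and $\phi_j=1$ where $d_j\ge1$. By (F2), let $u_j$ be the solution on $B_{R_j}$ with boundary values $\phi_j$. Then $0\le u_j\le1$.

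Mollifying and using $L_{s,0}\ge0$ shows that $u_j$ is subharmonic on every plane $\{y_c=\text{const}\}$. The maximum principle on these planes gives
\begin{equation}\label{zero}
u_j=0\quad\text{on }\overline B_{R_j}\cap\{d_j\le r_j\}.
\end{equation}

\begin{proposition}\label{prop:step}
For $j\ge1$, $|u_{j+1}-\phi_j|\le CM_j^{-1/2}$ on $\partial B_{R_j}$.
\end{proposition}

\begin{proof}
\textbf{Lower bound.} We work in the shell $M_j^{15}\le|z|\le R_{j+1}$. Put $h=r_{j-1}$ and $k=M_j^4h$. For $a\in\mathcal F_{j-1}$ let $t=|y_3-(b_a)_3|$, and set
\[
G_a=\log(t^2+h^2)+\log(t^2+k^2),\qquad
W_a=\frac{h^2}{(t^2+h^2)^2}+\frac{k^2}{(t^2+k^2)^2}.
\]
Then $L_{s,\xi}G_a=|\xi_3|^2W_a\ge\frac14|\xi|^2W_a$.

Every child $c$ of $a$ has $t\le|y_c|+h$. So $t^2+h^2\le3(|y_c|^2+h^2)$, and $t^2+k^2\le5|y_c|^2$ if $|y_c|\ge k$. By Lemma~\ref{lem:sep}, the last condition fails for at most one child. There are at most $M_j^7\le k^2/h^2$ children, and hence
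\[
\sum_{c\text{ child of }a}\frac{h^2}{(|y_c|^2+h^2)^2}\le25\,W_a .
\]
By \eqref{Lf} and (E2), the function
\[
\Psi=\sum_{c\in\mathcal F_j}f_h(y_c)+50\sum_{a\in\mathcal F_{j-1}}G_a
\]
is a subsolution in the shell wherever $d_j>0$.

We estimate its size. In the first sum, the nearest sheet contributes $\min\{0,\log d_j\}+O(M_{j-1})$. Each other sheet contributes $O(h^2/k^2)=O(M_j^{-8})$. Also $|G_a|\le CM_{j-1}$. Since $M_{j-1}^9\le M_j^{1/2}$, we get
\[
\Psi=\min\{0,\log d_j\}+O(M_j^{1/2}).
\]
Put
\[
\underline u=1+M_j^{-1}\Psi-C_1M_j^{-1/2}-M_j^{15}/|z|,
\]
with $C_1$ so large that
\[
\underline u\le1+M_j^{-1}\min\{0,\log d_j\}-M_j^{-1/2}-M_j^{15}/|z|.
\]
By (E1), $\max\{\underline u,0\}$ is a continuous subsolution in the shell. It vanishes on the inner sphere.

Consider the outer sphere. If $d_j\le3r_jM_{j+1}^{13}$, then
\[
\underline u\le M_j^{-1}\log(3M_{j+1}^{13})-M_j^{-1/2}\le0.
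\]
Otherwise \eqref{child} gives $d_{j+1}\ge r_j$, and so $\phi_{j+1}\ge1-M_j/M_{j+1}\ge\underline u$. By comparison, $u_{j+1}\ge\max\{\underline u,0\}$ in the shell. On $\partial B_{R_j}$ this gives $u_{j+1}\ge\phi_j-CM_j^{-1/2}$.

\smallskip
\textbf{Upper bound.} Fix $c\in\mathcal F_j$, and write $r=r_j$ and $M=M_{j+1}$. Let
\[
D=\{|x|\le M^2,\ |y_c|\le1\}\subset B_{R_{j+1}}.
\]
Fix a smooth $\tilde J$ on $\C^3$ that equals $J$ for $|y|\ge\frac12$, and put $\Phi(y)=\tilde J(y/r)+\log r$. Then $\Phi=J$ for $|y|\ge r/2$. Moreover $|\Hess\Phi|\le Cr^{-2}$ and $|\Phi-\log\max\{|y|,r\}|\le C_2$. Define
\[
\bar u=1+\frac{\Phi(y_c)+C_2}{M_j}+\frac{|x|^2+3-3|y_c|^2}{M^4}.
\]
Then $\bar u\ge0$ on $D$ and $\bar u\ge1$ on $\partial D$. Where $|y_c|\ge r/2$, (E3) provides a unit $\xi\in\Xi$ with $L_{s_c,\xi}\bar u\le-M^{-4}<0$.

We claim that $\mu:=\max_D(u_{j+1}-\bar u)\le C/M$. Suppose $\mu>0$. Since $u_{j+1}$ is a subsolution, the maximum is attained at an interior point $z_0$ with $|y_c|<r/2$. The lattice has covering radius less than $2r/M$. So by \eqref{child} some child $\tilde c$ of $c$ has $|y_{\tilde c}(z_0)|\le3r/M$. Put $\rho=30r/M$ and
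\[
D'=\{|x|\le M^2,\ r_{j+1}\le|y_{\tilde c}|\le\rho\}\subset D .
\]
By \eqref{zero}, $z_0\in D'$. Define
\[
\beta=\frac\mu M\,J(y_{\tilde c}/\rho)+\frac{C_3}{r^2}\bigl(\rho^2-|y_{\tilde c}|^2\bigr).
\]
We have $|\Hess\bar u|\le Cr^{-2}$. So if $C_3$ is a large constant, (E3) gives at each point of $D'$ some $\xi$ with $L_{s_{\tilde c},\xi}(\bar u+\beta)<0$.

On the face $|y_{\tilde c}|=\rho$ we have $\beta\ge0$ and $u_{j+1}\le\bar u+\mu$. On the other two faces of $D'$ we have $u_{j+1}\le\bar u$, by \eqref{zero} and because $\bar u\ge1$ on $\partial D$. There $\beta\ge-\mu$, since $\log(r_{j+1}/\rho)\ge-M$. Hence $u_{j+1}\le\bar u+\mu+\beta$ on $\partial D'$, and therefore on $D'$. At $z_0$ this gives
\[
0\le\beta(z_0)\le\frac\mu M(1-\log10)+\frac{900\,C_3}{M^2},
\]
which proves the claim.

Now let $|z|=R_j$. If $d_j\ge1$, then $u_{j+1}\le1=\phi_j$. Otherwise take for $c$ the nearest sheet. Then $z\in D$, and $u_{j+1}\le\bar u+C/M\le\phi_j+C/M_j$.
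\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Proposition~\ref{prop:step} and comparison, $|u_{j+1}-u_j|\le CM_j^{-1/2}$ on $\overline B_{R_j}$. So $u_j$ converges locally uniformly to a continuous entire solution $u$ with $0\le u\le1$. If $M_0$ is large, then $|u-u_1|<1/3$ on $\overline B_{R_1}$. On $\partial B_{R_1}$ the function $u_1=\phi_1$ takes both values $0$ and $1$. Hence $u$ is not constant.
\end{proof}

\end{document}
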